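\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\id}{{\rm Id}}

\title[Minimal shifts of quadratic growth]{The automorphism group of a minimal shift of quadratic growth: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a minimal shift $X$ with complexity function $P_X$, we find the exact rate of growth at which finitely generated subgroups of $\Aut(X)$ stop being virtually abelian. If $P_X$ grows at most quadratically, then either $\Aut(X)/\langle\sigma\rangle$ is locally finite or $\Aut(X)$ is virtually $\Z^2$. On the other hand, for every $f(n)\to\infty$ there is a minimal shift with $P_X(n)\leq n^2f(n)$ for large $n$ whose automorphism group contains the lamplighter group, which has exponential growth. We also construct a minimal shift of quadratic growth with a noninvertible endomorphism, and show that no slower growth allows one.
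\end{abstract}

\maketitle

\section{Introduction}

A shift over a finite alphabet $\A$ is a closed subset $X$ of $\A^\Z$ that the left shift $\sigma$ maps onto itself. Its automorphism group $\Aut(X)$ consists of the self-homeomorphisms of $X$ commuting with $\sigma$ (see Section~\ref{sec:background} for definitions). For a full shift, or any nontrivial mixing shift of finite type, this countable group contains every finite group and the free group of rank two~\cite{H,BLR}. It is much smaller when the number $P_X(n)$ of words of length $n$ grows slowly. The aim of this paper is to locate, for minimal shifts, the rate of growth at which it stops being small.

The starting point is linear growth. Cyr and Kra~\cite{CKlin} showed that if $P_X(n)=O(n)$, then every finitely generated subgroup of $\Aut(X)$ is virtually abelian, and that $\Aut(X)/\langle\sigma\rangle$ is finite if $X$ is also minimal. The latter was found independently by Donoso, Durand, Maass and Petite~\cite{DDMP}. For transitive shifts of subquadratic growth, $\Aut(X)/\langle\sigma\rangle$ is periodic~\cite{CKsub}. Pavlov and Schmieding~\cite{PS} proved that it is locally finite when the complexity is $n(\log\log n)^{o(1)}$ along a subsequence, and that every countable locally finite group arises from a minimal shift of barely superlinear growth.

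For minimal shifts of higher complexity, the structure theorems of~\cite{CKstr} concern finitely generated \emph{torsion-free} subgroups. Such a subgroup is virtually abelian if $P_X(n)=o(n^3)$, it is virtually nilpotent if $P_X$ is polynomially bounded, and it has subexponential growth if $\log P_X(n)=o(n^\beta)$ for some $\beta<1/2$. This leaves open how large an arbitrary finitely generated subgroup can be. We show that the conclusion from the linear case survives up to and including quadratic growth:

\begin{theorem}\label{th:quadratic}
Suppose $(X,\sigma)$ is a minimal shift such that
$$
\liminf_{n\to\infty}P_X(n)/n^2<\infty.
$$
Then either $\Aut(X)/\langle\sigma\rangle$ is locally finite or $\Aut(X)$ is virtually $\Z^2$. In particular, every finitely generated subgroup of $\Aut(X)$ is virtually $\Z^d$ for some $d\leq2$.
\end{theorem}

The first alternative occurs by~\cite{PS}, and the second for a minimal product of two Sturmian shifts~\cite{DDMP}. Minimality cannot be dropped: Salo and Schraudner have a shift with $P_X(n)=(n+1)^2$ whose automorphism group contains a free semigroup on two generators (see the account in~\cite{CKslow}).

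Immediately above quadratic growth, the conclusion fails badly:

\begin{theorem}\label{th:exponential}
Suppose $f(n)\to\infty$. There is a minimal shift $X$ with $P_X(n)\leq n^2f(n)$ for all large $n$ such that $\Aut(X)$ contains the lamplighter group $(\Z/2\Z)\wr\Z$. There is also such a shift for which $\Aut(X)$ has a finitely generated subgroup that is not virtually solvable.
\end{theorem}

We know of no earlier minimal shift, of any complexity, whose automorphism group has a finitely generated subgroup of exponential growth. Theorem~\ref{th:exponential} shows that none of the three statements quoted from~\cite{CKstr} holds without the assumption of torsion-freeness, and Theorem~\ref{th:quadratic} shows that its complexity bound is optimal.

A shift is \emph{coalescent} if all of its endomorphisms are automorphisms. Linearly recurrent shifts are coalescent~\cite{Du}, while Downarowicz~\cite{Do} constructed a Toeplitz shift that is not. We are not aware of an earlier minimal example of polynomial complexity. The threshold is again quadratic, but now quadratic growth itself lies on the other side:

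\begin{theorem}\label{th:coalescent}
There is a minimal shift $X$ with $P_X(n)=O(n^2)$ that is not coalescent. Every minimal shift with $\liminf_{n\to\infty}P_X(n)/n^2=0$ is coalescent.
\end{theorem}

The content of this theorem is the example. The second statement is an adaptation of the argument of~\cite{CKsub}.

Theorem~\ref{th:quadratic} is proved in Section~\ref{sec:quadratic}. As in~\cite{CKstr}, a word with a long unique extension bounds the number of automorphisms of a given range, modulo a finite subgroup. The size of that subgroup is not controlled, which is why torsion is usually excluded. The new point is that its conjugates avoid any prescribed finite set of nontrivial automorphisms. This allows us to pack many disjoint balls of a Cayley graph into the space of cosets.

Section~\ref{sec:construction} gives the construction behind both examples, and Section~\ref{sec:examples} completes them. Three ingredients have earlier sources. The last nonzero $p$-adic digit, read along several lines, is central in the work of Greenfeld and Tao~\cite{GT} on aperiodic tilings. The cocycle that makes our shifts minimal is of the kind that defines generalized Morse sequences~\cite{Ke}. Lamps driven by periodic clocks, and the groups they generate, were used by Salo~\cite{S} for full shifts.

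Two natural questions are not settled here: whether the automorphism group of every minimal shift is amenable, and whether a minimal shift of zero entropy can admit a torsion-free group of automorphisms of exponential growth.

\section{Background and notation}\label{sec:background}

\subsection{Shift systems and complexity}
The left shift on $\A^\Z$ is given by $(\sigma x)(n)=x(n+1)$. The \emph{language} of a shift $X$ is the set of finite words occurring in its points, and $P_X(n)$ is the number of those of length $n$. For a word $w$ in the language, $[w]$ is the set of $x\in X$ that carry $w$ on the coordinates $0,\dots,|w|-1$.

The shift is \emph{minimal} if every orbit is dense. Equivalently, each word of the language occurs in every sufficiently long word of the language. A finite minimal shift is a single periodic orbit and its endomorphisms are powers of $\sigma$, so we only need to consider infinite ones. For these, $\sigma$ has no periodic points.

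\subsection{Endomorphisms and automorphisms}
An \emph{endomorphism} of $X$ is a continuous map $\varphi\colon X\to X$ commuting with $\sigma$. If $X$ is minimal, then $\varphi$ is onto. By the Curtis--Hedlund--Lyndon Theorem~\cite{H}, $\varphi$ has a \emph{range}, meaning an integer $R$ such that $(\varphi x)(0)$ depends only on $x(-R),\dots,x(R)$.

We write $\Aut_R(X)$ for the set of automorphisms $\varphi$ such that both $\varphi$ and $\varphi^{-1}$ have range $R$. Then $\Aut_R(X)\Aut_{R'}(X)\subseteq\Aut_{R+R'}(X)$. If $X$ is an infinite minimal shift, then $\sigma$ is a central element of infinite order, and therefore
\begin{equation}\label{eq:torsion}
\text{each coset of $\langle\sigma\rangle$ contains at most one element of finite order.}
\end{equation}
For a subgroup $G$ containing $\sigma$, we write $\overline G=G/\langle\sigma\rangle$.

\subsection{Group theoretic facts}
A group is \emph{locally finite} if its finitely generated subgroups are finite, and \emph{virtually $H$} if it has a subgroup of finite index isomorphic to $H$. We use two classical results.

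\begin{theorem}[\cite{J,WD}]\label{th:linear}
A finitely generated group whose ball of radius $\ell$ has $O(\ell)$ elements is virtually cyclic.
\end{theorem}

\begin{theorem}[see \cite{SW}]\label{th:twoended}
An infinite virtually cyclic group has a finite normal subgroup whose quotient is $\Z$ or the infinite dihedral group.
\end{theorem}

\section{Minimal shifts of quadratic growth}\label{sec:quadratic}

Throughout this section, $X$ is an infinite minimal shift with $\liminf_n P_X(n)/n^2<\infty$.

\subsection{Counting automorphisms modulo a finite subgroup}

\begin{lemma}\label{lem:moves}
For each $\varphi\in\Aut(X)\setminus\{\id\}$ there exists $L$ such that, for all $x\in X$, the points $x$ and $\varphi x$ differ somewhere in every interval of length $L$.
\end{lemma}

\begin{proof}
The set $\{x\colon(\varphi x)(0)\neq x(0)\}$ is open and nonempty. By minimality, all orbits return to it with uniformly bounded gaps.
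\end{proof}

The next two lemmas are versions of lemmas from~\cite{CKstr}.

\begin{lemma}\label{lem:finite}
Let $w$ be a word in the language of $X$ with $|w|\geq R$. The automorphisms $\varphi\in\Aut_R(X)$ satisfying $\varphi([w])=[w]$ generate a finite group.
\end{lemma}

\begin{proof}
Such a $\varphi$ neither creates nor destroys occurrences of $w$. Call a word of the language a \emph{link} if it begins and ends with $w$ and has exactly two occurrences of $w$. By minimality there are finitely many links, and every point is covered by links.

Suppose $x$ carries a link on an interval $J$. Then $\varphi x$ also carries a link on $J$, and this link depends only on the first one. Indeed, the two copies of $w$ are unchanged, and every other coordinate of $J$ has its $R$-neighborhood inside $J$. So the group in question permutes the links, and an element fixing every link is the identity.
\end{proof}

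\begin{lemma}\label{lem:extend}
There is a constant $C$ such that, for arbitrarily large $r$, some word $w$ with $|w|\geq2r$ has exactly one extension by $2r$ letters on each side, and $P_X(|w|+4r)\leq Cr^2$.
\end{lemma}

\begin{proof}
Since $P_X$ is nondecreasing, there is $C_0$ such that $P_X(2^k)\leq C_04^k$ for infinitely many $k$. If $k$ satisfies this bound and $P_X(2^k)>8P_X(2^{k-1})$, then $k-1$ satisfies it too. Starting from $k_0$, we can make $j$ such steps down only if $8^j\leq C_04^{k_0}$. Hence there are arbitrarily large $k$ with
$$
P_X(2^k)\leq C_04^k\qquad\text{and}\qquad P_X(2^k)\leq8P_X(2^{k-1}).
$$
Put $r=2^{k-5}$. Since $2^4>8$, one of $m=16r,20r,24r,28r$ satisfies $P_X(m+4r)<2P_X(m)$. Some word of length $m$ then has only one extension by $2r$ letters on each side, and $P_X(m+4r)\leq C_0(32r)^2$.
\end{proof}

\begin{proposition}\label{prop:cosets}
For each $r$ as in Lemma~\ref{lem:extend}, there is a finite subgroup $K_r\leq\Aut(X)$ with the following properties.
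\begin{enumerate}
\item The set $\Aut_r(X)$ meets at most $Cr^2$ cosets $\psi K_r$.
\item If $E\subseteq\Aut(X)\setminus\{\id\}$ is finite and $r$ is large enough, then $\psi K_r\psi^{-1}$ is disjoint from $E$ for every $\psi\in\Aut_r(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be given by Lemma~\ref{lem:extend}, and let $K_r$ be generated by the $\varphi\in\Aut_{2r}(X)$ with $\varphi([w])=[w]$. It is finite by Lemma~\ref{lem:finite}.

For $\psi\in\Aut_r(X)$, the word that $\psi x$ carries on $[-r,|w|+r)$ is the same for all $x\in[w]$. Denote it by $w_\psi$. If $w_\psi=w_{\psi'}$ and $x\in[w]$, then $\psi^{-1}\psi'x$ agrees with $\psi^{-1}\psi x=x$ on $[0,|w|)$. Thus $\psi^{-1}\psi'$ maps $[w]$ into itself, and by symmetry so does its inverse. Therefore $\psi^{-1}\psi'\in K_r$. There are at most $Cr^2$ possible words $w_\psi$, which proves (1).

If $\kappa\in K_r$ and $x\in[w]$, then $\kappa x\in[w]$, so both $\psi x$ and $\psi\kappa x$ carry $w_\psi$. This means that $\psi\kappa\psi^{-1}$ leaves the point $\psi x$ unchanged on an interval of length greater than $r$. Now (2) follows from Lemma~\ref{lem:moves}.
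\end{proof}

\subsection{Finitely generated subgroups}

\begin{proposition}\label{prop:cyclic}
If $G\leq\Aut(X)$ is finitely generated and contains $\sigma$, then $\overline G$ is virtually cyclic.
\end{proposition}

\begin{proof}
We may assume that $\overline G$ is infinite. Choose $R\geq1$ and a finite symmetric generating set $S\subseteq\Aut_R(X)$ of $G$ with $\id\in S$. Fix $\ell\geq1$, and let $T\subseteq S^\ell$ contain one representative of each element of the ball of radius $\ell$ in $\overline G$. Let $E$ be the set of nontrivial elements of finite order of the form $\sigma^i\varphi'^{-1}\varphi$, where $i\in\Z$ and $\varphi,\varphi'\in T$. By~\eqref{eq:torsion}, $E$ is finite. Take $r\geq4\ell R$ so large that Proposition~\ref{prop:cosets}(2) applies to $E$, and write $K=K_r$.

Consider the graph whose vertices are the cosets $gK\langle\sigma\rangle$ with $g\in G$, in which $gK\langle\sigma\rangle$ is joined to $sgK\langle\sigma\rangle$ for each $s\in S$. It is connected and locally finite. It is infinite, because $K$ is finite and $\overline G$ is not. So, with
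$$
m=\left\lfloor\frac{r}{4R(2\ell+1)}\right\rfloor,
$$
we can choose $g_j\in S^{(2\ell+1)j}$ for $0\leq j\leq m$ whose vertex lies at distance exactly $(2\ell+1)j$ from the vertex $K\langle\sigma\rangle$. Consider the automorphisms
\begin{equation}\label{eq:family}
\sigma^i\varphi g_j\qquad(0\leq i\leq r/2,\quad\varphi\in T,\quad0\leq j\leq m).
\end{equation}
They all belong to $\Aut_r(X)$, as do the $g_j$. We claim that they lie in distinct cosets of $K$.

Suppose that $\sigma^i\varphi g_jK=\sigma^{i'}\varphi'g_{j'}K$. Then the vertices of $g_j$ and $g_{j'}$ are at distance at most $2\ell$, and so $j=j'$. Consequently
$$
\sigma^{i-i'}\varphi'^{-1}\varphi\in g_jKg_j^{-1}.
$$
This element has finite order and does not belong to $E$, so it is the identity. By the choice of $T$ we get $\varphi=\varphi'$, and then $i=i'$. This proves the claim.

Counting the family~\eqref{eq:family} and applying Proposition~\ref{prop:cosets}(1) gives
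$$
\frac r2\cdot|T|\cdot\frac{r}{4R(2\ell+1)}\leq Cr^2.
$$
Thus $|T|\leq8CR(2\ell+1)$. As $\ell$ was arbitrary, Theorem~\ref{th:linear} applies.
\end{proof}

\subsection{The full automorphism group}

\begin{proof}[Proof of Theorem~\ref{th:quadratic}]
Suppose that $\Aut(X)/\langle\sigma\rangle$ is not locally finite. By Proposition~\ref{prop:cyclic}, it has an element of infinite order. Let $\tau\in\Aut_R(X)$, with $R\geq1$, represent such an element, and put $H=\langle\sigma,\tau\rangle\cong\Z^2$. We show that $H$ has index at most $32CR$.

Let $\varphi_1,\dots,\varphi_k$ lie in distinct cosets $\varphi H$, and let $G=\langle H,\varphi_1,\dots,\varphi_k\rangle$. By Proposition~\ref{prop:cyclic} and Theorem~\ref{th:twoended}, $\overline G$ has a finite normal subgroup $N$ such that $\overline G/N$ is $\Z$ or the infinite dihedral group. By~\eqref{eq:torsion}, only finitely many elements of finite order in $G$ project into $N$. For large $r$, Proposition~\ref{prop:cosets}(2) shows that the identity is the only one of them in $K_r$. Hence $K_r\cap G$ embeds in $\overline G/N$, and so it has at most two elements. It follows that each coset $\psi K_r$ contains at most two elements of $G$.

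The automorphisms
$$
\varphi_j\sigma^i\tau^{i'}\qquad(1\leq j\leq k,\quad0\leq i\leq r/4,\quad0\leq i'\leq r/(4R))
$$
are distinct elements of $G$, and for large $r$ they lie in $\Aut_r(X)$. By Proposition~\ref{prop:cosets}(1), $kr^2/(16R)\leq2Cr^2$. Therefore $k\leq32CR$.

For the last assertion, note that when $\Aut(X)/\langle\sigma\rangle$ is locally finite, every finitely generated subgroup lies in a subgroup that is virtually $\langle\sigma\rangle$.
\end{proof}

\section{Minimal shifts from periodic arrays}\label{sec:construction}

The shifts constructed here consist of a stationary Toeplitz sequence, three moving ones, and a register at each site. The moving sequences let a site detect, by a local rule, when a clock with arbitrarily long period reaches zero. To obtain minimality, the reading of the clock is made to vary slowly from place to place.

\subsection{Comparing valuations locally}

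Let $\Z_3$ denote the $3$-adic integers, and write $d_n(u)\in\{0,1,2\}$ for the $n$th digit of $u\in\Z_3$. For $u\neq0$, let $v(u)$ be the least $n$ with $d_n(u)\neq0$. Set $\chi(u)=1$ if that digit is $1$, and $\chi(u)=-1$ if it is $2$. Then $\chi$ is locally constant on $\Z_3\setminus\{0\}$, it satisfies $\chi(-u)=-\chi(u)$, and
\begin{equation}\label{eq:chi}
\chi(u+y)=
\begin{cases}
\chi(u)&\text{if }v(y)>v(u),\\
-\chi(u)&\text{if }v(y)=v(u)\text{ and }\chi(y)=\chi(u).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:test}
If $u$, $y$ and $y\pm u$ are nonzero, then $v(y)>v(u)$ if and only if $\chi(y+u)=\chi(u)$ and $\chi(y-u)=-\chi(u)$.
\end{lemma}

\begin{proof}
If $v(y)>v(u)$, both equalities follow from~\eqref{eq:chi}. If $v(y)<v(u)$, then $\chi(y+u)=\chi(y-u)$, so they cannot both hold. If $v(y)=v(u)$, then by~\eqref{eq:chi} the first fails when $\chi(y)=\chi(u)$, and the second fails when $\chi(y)=\chi(-u)$.
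\end{proof}

We index sequences by $U=\frac12+\Z\subseteq\Z_3$ in place of $\Z$. Since all digits of $-\frac12$ equal $1$, each $u\in U$ has $d_n(u)=1$ for all large $n$. In particular $0\notin U$.

\subsection{The construction}

Fix the following data:
\begin{itemize}
\item a group $G$ with a finite generating set $S$, and a homomorphism $t\colon G\to\Z$ with $t(S)\subseteq\{0,1\}$;
\item an infinite set $V=\{n_1<n_2<\cdots\}$ of positive integers;
\item a sequence $s_1,s_2,\dots$ in $S$ taking every value infinitely often.
\end{itemize}
For $u\in U$, define
$$
\gamma_l(u)=\begin{cases}1&\text{if }d_{n_l}(u)=1,\\ s_l&\text{otherwise,}\end{cases}
\qquad\qquad
\gamma(u)=\cdots\gamma_3(u)\gamma_2(u)\gamma_1(u).
$$
Only finitely many factors are nontrivial. Put $\delta(u)=t(\gamma(u))-t(\gamma(u-1))$. In passing from $u-1$ to $u$, the digits below position $v(u)$ change from $2$ to $0$, the digit in position $v(u)$ increases by one, and the others are unchanged. Hence
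\begin{equation}\label{eq:delta}
\delta(u)=\begin{cases}-\chi(u)\,t(s_l)&\text{if }v(u)=n_l,\\ 0&\text{if }v(u)\notin V.\end{cases}
\end{equation}

Call a map $\omega$ from $G\times U$ to a finite set a \emph{Toeplitz array} if, for each $(h,u)$, there are a normal subgroup $G'$ of finite index and an integer $e$ such that $\omega(h',u')=\omega(h,u)$ whenever $h'\in hG'$ and $u'\equiv u\pmod{3^e}$. An example is
$$
\omega_0(h,u)=\Bigl(\chi(u),\ \bigl(\chi(cu+t(h)+\tfrac14+j)\bigr)_{1\leq c\leq3,\ 0\leq j\leq3}\Bigr).
$$
The arguments of $\chi$ here are never zero, as they lie in $U$ or in $\frac14+\frac12\Z$.

Given a further Toeplitz array $\omega$, define for each $g\in G$ the sequence
$$
x_g(u)=\bigl(\delta(u),\ \omega_0(g\gamma(u),u),\ \omega(g\gamma(u),u)\bigr),\qquad u\in U.
$$
We call the third component the \emph{register} at $u$. Let $X$ be the smallest shift containing all the $x_g$. Its language consists of the words occurring in the $x_g$. It is infinite, since $\chi$ is not periodic on $U$ by~\eqref{eq:chi}.

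\begin{lemma}\label{lem:minimal}
The shift $X$ is minimal.
\end{lemma}

\begin{proof}
Fix $g\in G$ and a finite interval $I\subseteq U$. Choose $G'$ and $e$ that serve in the definition of a Toeplitz array, for both $\omega_0$ and $\omega$, at all the points $(g\gamma(u),u)$ with $u\in I$. Enlarge $e$ so that every $u\in I$ has $v(u)<e$ and $d_n(u)=1$ for all $n\geq e$.

Let $q\in3^e\Z$. For $u\in I$, the digits of $u+q$ below position $e$ are those of $u$, and its remaining digits do not depend on $u$. Therefore
$$
\delta(u+q)=\delta(u)\qquad\text{and}\qquad\gamma(u+q)=h_q\gamma(u),
$$
where $h_q$ is the product of the factors $\gamma_l(u+q)$ with $n_l\geq e$, and is independent of $u\in I$. It follows that if $g'h_q\in gG'$, then $x_{g'}$ carries on $I+q$ the same word as $x_g$ does on $I$.

Each element of the finite group $G/G'$ is represented by a positive word in $S$, and each element of $S$ occurs infinitely often among the $s_l$. So there is $e'>e$ such that the subproducts of $\{s_l\colon e\leq n_l<e'\}$, taken in decreasing order of $l$, meet every coset of $G'$.

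Any interval of length $2\cdot3^{e'}$ contains $3^{e'}$ consecutive points on which the digits in positions $\geq e'$ are constant. We can place $I+q$ inside this block, with arbitrary prescribed digits in positions $e,\dots,e'-1$. So for every $g'\in G$ we can arrange that $g'h_q\in gG'$. Thus the word that $x_g$ carries on $I$ occurs in every word of length $2\cdot3^{e'}$ in the language of $X$.
\end{proof}

\subsection{Local rules and complexity}

For $g\in G$, $u\in U$ and $c\in\{1,2,3\}$, write
$$
p_c(u)=cu+t(g\gamma(u))+\tfrac14.
$$
The symbol $x_g(u)$ records the values of $\chi$ at $p_c(u),\dots,p_c(u)+3$, and
\begin{equation}\label{eq:increments}
p_c(u)-p_c(u-1)=c+\delta(u)\in\{0,\dots,4\}.
\end{equation}

\begin{lemma}\label{lem:local}
The following hold, by rules that do not depend on $g$ or $u$.
\begin{enumerate}
\item For $s\in S\cup S^{-1}$, the symbols $x_g(u-2),\dots,x_g(u+2)$ determine the first two components of $x_{sg}(u)$.
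\item The second component of $x_g(u)$ determines whether $v(p_2(u))>v(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $g$ by $sg$ adds $t(s)\in\{0,\pm1\}$ to each $p_c(u)$. So for (1) it suffices to find $\chi$ at $p_c(u)-1$ and at $p_c(u)+4$. By~\eqref{eq:delta}, $\delta$ is supported on multiples of $3$, so two consecutive increments in~\eqref{eq:increments} are never both zero. Hence one of the two sites following $u$ has its value of $p_c$ in $p_c(u)+\{1,2,3,4\}$, and its symbol records $\chi(p_c(u)+4)$. Similarly, one of the two preceding sites records $\chi(p_c(u)-1)$. The values of $\delta$ tell us where to look.

For (2), apply Lemma~\ref{lem:test} with $y=p_2(u)$, noting that $y-u=p_1(u)$ and $y+u=p_3(u)$.
\end{proof}

Now let $I=\{u_0,\dots,u_0+n-1\}$, and let $e$ be the least integer with $3^e\geq n$. At most one site $u^*\in I$ has $v(u^*)\geq e$. Define the \emph{type} of $(g,I)$ to consist of:
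\begin{itemize}
\item the residues of $u_0$ and of $t(g\gamma(u_0))$ modulo $3^e$;
\item the symbol $x_g(u^*)$, if $u^*$ exists;
\item for each $c$, the values of $\chi$ at the five points of valuation at least $e$ among the points $p_c(u_0)+j$ with $-3^e\leq j<4\cdot3^e$.
\end{itemize}

\begin{lemma}\label{lem:types}
There are at most $C_1n^2$ types, where $C_1$ depends only on the number of values of $\omega$. The type determines the first two components of $x_g$ on $I$, the differences $p_c(u)-p_c(u_0)$ for $u\in I$, and the values $\chi(p_c(u_0)+j)$ for $-3^e\leq j<4\cdot3^e$.
\end{lemma}

\begin{proof}
The bound holds because $3^e<3n$. The residue of $u_0$ determines $v(u)$, $\chi(u)$ and $\delta(u)$ for all $u\in I\setminus\{u^*\}$. So the type determines $\delta$ on $I$, and by~\eqref{eq:increments} it determines the differences $p_c(u)-p_c(u_0)$, which lie in $[0,4(n-1)]$. The type also determines $p_c(u_0)$ modulo $3^e$, and hence $\chi(p_c(u_0)+j)$ whenever this point has valuation less than $e$. The remaining values are part of the type.
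\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A minimal shift with a group of automorphisms of exponential growth}

Fix a nontrivial finite group $F$ and an infinite set $V=\{n_1<n_2<\cdots\}$ of positive integers, to be chosen below. Consider elements $h$ consisting of an integer $t(h)$ and, for each $v\in V$, a function $\lambda_v(h)\colon\Z/3^{v+1}\Z\to F$. They form a group under the law
\begin{equation}\label{eq:law}
t(h'h)=t(h')+t(h),\qquad\lambda_v(h'h)(j)=\lambda_v(h')(j-t(h))\cdot\lambda_v(h)(j).
\end{equation}
Let $a$ have $t(a)=1$ and all $\lambda_v(a)$ identically $1$. For $z\in F$, let $b_z$ have $t(b_z)=0$, with $\lambda_v(b_z)(0)=z$ and $\lambda_v(b_z)(j)=1$ for $j\neq0$. Let $G$ be generated by $S=\{a\}\cup\{b_z\colon z\in F\}$. Multiplying $h$ on the left by $a$ does not change the functions $\lambda_v(h)$. Multiplying it on the left by $b_z$ multiplies the single value $\lambda_v(h)(t(h))$ on the left by $z$.

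If $F$ is abelian, the conjugates $a^{-j}\{b_z\colon z\in F\}a^j$ commute. Any finitely many of them generate their direct sum, as one sees from $\lambda_v$ for large $v$. So $G\cong F\wr\Z$. If $F=A_5$, then $G$ has quotients containing $A_5^m$ for arbitrarily large $m$. A solvable subgroup of $A_5^m$ has index at least $5^m$, so $G$ is not virtually solvable. This second group, and this argument, are due to Salo~\cite{S}.

\begin{proof}[Proof of Theorem~\ref{th:exponential}]
By the preceding remarks, it suffices to embed $G$ in the automorphism group of a minimal shift of the required complexity. For $u\in U$, let $j_u$ be the residue of $-2u-\frac14$ modulo $3^{v(u)+1}$. With $*$ a new symbol, define
$$
\omega(h,u)=\begin{cases}\lambda_{v(u)}(h)(j_u)&\text{if }v(u)\in V,\\ *&\text{otherwise.}\end{cases}
$$
This is a Toeplitz array. Indeed, it depends only on $u$ modulo $3^{v(u)+1}$ and, when $v=v(u)\in V$, on the image of $h$ under the homomorphism $h\mapsto(t(h)\bmod3^{v+1},\lambda_v(h))$ to a finite group. Let $X$ be the resulting shift, which is minimal by Lemma~\ref{lem:minimal}.

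\smallskip
\emph{The action.} The sequences $x_g$ and $x_{a^{\pm1}g}$ have the same registers. In passing from $x_g$ to $x_{b_zg}$, a register other than $*$ at the site $u$ is multiplied on the left by $z$ if $t(g\gamma(u))\equiv j_u\pmod{3^{v(u)+1}}$, and is otherwise unchanged. This congruence says exactly that $v(p_2(u))>v(u)$.

By Lemma~\ref{lem:local}, for each $s\in S\cup S^{-1}$ there is therefore a block code taking $x_g$ to $x_{sg}$ for all $g$. The shifts of the $x_g$ are dense in $X$, so these codes map $X$ to itself and satisfy the relations of $G$. We obtain a homomorphism $G\to\Aut(X)$.

\smallskip
\emph{Injectivity.} For fixed $u$, the element $g'\gamma(u)$ ranges over $G$ as $g'$ does. So for $g\neq1$, it suffices to find $h$ and $u$ such that $\omega_0(gh,u)\neq\omega_0(h,u)$ or $\omega(gh,u)\neq\omega(h,u)$.

If $t(g)\neq0$, take any $u$, and choose $h$ so that $y=u+t(h)+\frac14$ satisfies $v(y)=v(t(g))$ and $\chi(y)=\chi(t(g))$. Then $\chi(y+t(g))\neq\chi(y)$ by~\eqref{eq:chi}. If $t(g)=0$, then $\lambda_v(g)(j)\neq1$ for some $v\in V$ and some $j$. Choose $u$ with $v(u)=v$ and $h$ with $j_u-t(h)\equiv j$. Then $\omega(gh,u)\neq\omega(h,u)$ by~\eqref{eq:law}.

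\smallskip
\emph{Complexity.} Let $I$ be an interval of length $n$, let $e$ and $u^*$ be as in Lemma~\ref{lem:types}, and put
$$
k=|\{l\colon n_l<e\}|=|\{l\colon3^{n_l}<n\}|.
$$
Given the type of $(g,I)$, it remains to count the possible registers on $I\setminus\{u^*\}$.

The interval $I$ splits into at most two pieces, on each of which the digits in positions $\geq e$ are constant. On such a piece we have $g\gamma(u)=h\gamma^-(u)$, where $h$ is fixed and $\gamma^-(u)=\gamma_k(u)\cdots\gamma_1(u)$. The element $\gamma^-(u)$ depends only on $u$ modulo $3^e$, and $0\leq t(\gamma^-(u))\leq k$. If $u\neq u^*$ and $v=v(u)\in V$, then by~\eqref{eq:law} the register at $u$ equals
$$
\lambda_v(h)\bigl(j_u-t(\gamma^-(u))\bigr)\cdot\lambda_v(\gamma^-(u))(j_u).
$$
The type determines the second factor and the argument in the first. There are $k$ possible values of $v$, two values of $j_u$ for each $v$, and $k+1$ values of $t(\gamma^-(u))$. So the registers on each piece are determined by the type together with at most $2k(k+1)$ elements of $F$. Hence
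$$
P_X(n)\leq C_1n^2\,|F|^{4k(k+1)},
$$
where $C_1$ depends only on $|F|$.

Finally, choose $n_1<n_2<\cdots$ so that $f(n)\geq C_1|F|^{4l(l+1)}$ for all $n>3^{n_l}$. Then $P_X(n)\leq n^2f(n)$ for all $n>3^{n_1}$.
\end{proof}

\subsection{A minimal shift of quadratic growth that is not coalescent}

Here each register samples a moving sequence periodically and holds the value until the next sample overwrites it. For the second half of Theorem~\ref{th:coalescent} we use the following result.

\begin{theorem}[Cyr and Kra~\cite{CKniv}]\label{th:nivat}
If $\eta\colon\Z^2\to\A$ has at most $nk/2$ distinct $n\times k$ patterns for some $n,k\geq1$, then $\eta$ is invariant under a nonzero translation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:coalescent}]
Take $G=\Z$, written additively, with $S=\{1\}$ and $t$ the identity, and take $V=\{1,2,3,\dots\}$. For $y\in\frac14+\Z$ and $u\in U$, let $\lfloor y\rfloor_u$ be obtained from $y$ by replacing its digits in positions $0,\dots,v(u)$ by zero. Thus $y-\lfloor y\rfloor_u$ is an integer in $[0,3^{v(u)+1})$, and $\lfloor y\rfloor_u\neq0$. Define
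$$
\omega(h,u)=\chi\bigl(\lfloor2u+h+\tfrac14\rfloor_u\bigr).
$$
This is a Toeplitz array because $\chi$ is locally constant. Let $X$ be the resulting minimal shift. The register of $x_g$ at $u$ is $\chi(\lfloor p_2(u)\rfloor_u)$.

\smallskip
\emph{Complexity.} In the notation of Lemma~\ref{lem:types}, let $u\in I\setminus\{u^*\}$. Then $v(u)+1\leq e$, so $\lfloor p_2(u)\rfloor_u=p_2(u_0)+j$ for an integer $j\in[-3^e,4\cdot3^e)$ determined by the type. The type therefore determines all the registers on $I$, and $P_X(n)\leq C_1n^2$.

\smallskip
\emph{The endomorphism.} We have $\lfloor y+1\rfloor_u=y+1$ if $v(y+1)>v(u)$, and $\lfloor y+1\rfloor_u=\lfloor y\rfloor_u$ otherwise. So the register of $x_{g+1}$ at $u$ is determined by the register of $x_g$ at $u$ and the second component of $x_{g+1}(u)$. By Lemma~\ref{lem:local}, there is an endomorphism $\Phi$ of $X$ with $\Phi x_g=x_{g+1}$ for all $g$.

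\smallskip
\emph{Failure of injectivity.} Fix $M\geq1$, and choose $u\in U$ with $v=v(u)$ so large that $3^v>8M+3$. Choose $g_1,g_2\in\Z$ so that the corresponding values $y_1,y_2$ of $p_2(u)$ satisfy
$$
y_1\equiv9\cdot3^v,\qquad y_2\equiv12\cdot3^v\pmod{27\cdot3^v}.
$$
Then $v(y_i)>v$ and $\chi(y_1)=\chi(y_2)=1$. On the other hand, $\lfloor y_i-1\rfloor_u=y_i-3\cdot3^v$, and
$$
\chi(y_1-3\cdot3^v)=\chi(6\cdot3^v)=-1,\qquad\chi(y_2-3\cdot3^v)=\chi(9\cdot3^v)=1.
$$
So $x_{g_1-1}$ and $x_{g_2-1}$ have different registers at $u$.

We claim that their images $x_{g_1}$ and $x_{g_2}$ agree at every site $u'$ with $|u'-u|\leq M$. The entries $\delta(u')$ and $\chi(u')$ do not depend on $g_i$. Every other entry of $x_{g_i}(u')$ has the form
$$
\chi(y_i+\varepsilon u+j),\qquad\varepsilon\in\{0,\pm1\},\quad j\in\Z,\quad|j|\leq8M+3,
$$
with $\varepsilon$ and $j$ independent of $i$. For the entries of $\omega_0$, this follows from~\eqref{eq:increments}. For the register at $u$, take $\varepsilon=j=0$. For the register at $u'\neq u$, we have $v(u')=v(u'-u)$, so $3^{v(u')+1}$ is at most $3M$ and divides $y_i$. Passing from $p_2(u')$ to $\lfloor p_2(u')\rfloor_{u'}$ thus subtracts an integer less than $3M$ that does not depend on $i$.

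By~\eqref{eq:chi}, the displayed value is $\chi(j)$ if $j\neq0$, it is $\chi(\varepsilon u)$ if $j=0$ and $\varepsilon\neq0$, and it is $1$ if $j=\varepsilon=0$. In each case it is independent of $i$, proving the claim.

So for every $M$ there are two points of $X$ that differ at the origin and whose images under $\Phi$ agree on $[-M,M]$. Passing to a limit gives two distinct points with the same image. Hence $X$ is not coalescent.

\smallskip
\emph{Subquadratic growth.} Now let $X$ be any infinite minimal shift such that $\liminf_nP_X(n)/n^2=0$, and let $\Phi$ be an endomorphism of range $R$. As $\Phi$ is onto, there are points $z_j\in X$, for $j\in\Z$, with $\Phi z_j=z_{j+1}$. Put $\eta(i,j)=z_j(i)$.

Each $n\times n$ pattern of $\eta$ is determined by a word of length $(2R+1)n$ in the language of $X$. Choosing $m$ with $P_X(m)/m^2$ small and $n=\lfloor m/(2R+1)\rfloor$, we find that $\eta$ has at most $n^2/2$ such patterns. By Theorem~\ref{th:nivat}, $\sigma^i\Phi^jz_0=z_0$ for some $(i,j)\neq(0,0)$ with $j\geq0$. Since $z_0$ is not periodic, $j\geq1$. Since its orbit is dense, $\sigma^i\Phi^j=\id$. Thus $\Phi$ is an automorphism.
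\end{proof}

\end{document}
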